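# Universality of catalytic Wright–Fisher diffusions under renormalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleischmann and Swart found the limits of iterated renormalization transformations acting on a class of diagonal diffusion matrices on the unit square, in which an autonomous Wright–Fisher diffusion catalyzes a second one. We prove that the same limits attract all continuous diffusion matrices with the same effective boundary, under a nondegeneracy condition at that boundary. The two components may be correlated and may influence each other in both directions. Universality holds for every sequence of migration constants in the clustering regime. We find the limit in the remaining case $\gamma^*=\infty$, prove convergence of the iterated kernels, and show that the limit depends on $\gamma^*$, so that there is no fixed shape. Without the boundary condition, the general convergence conjecture of Fleischmann and Swart is false, even for smooth matrices.

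## 1 Introduction and main result

### 1.1 Renormalization transformations

Renormalization transformations describe how the diffusion matrix of a system of hierarchically interacting diffusions changes from one scale to the next. We work on $Q:=[0,1]^2$. A *diffusion matrix* is a bounded Borel map $w$ from $Q$ to the nonnegative definite $2\times2$ matrices. Its zero set is its *effective boundary*. For $c>0$ and $x\in Q$, put
$$A^{c,w}_xf(y):=c\,(x-y)\cdot\nabla f(y)+w(y):\nabla^2f(y)\qquad(f\in C^2(Q)),$$
where $m:m':=\sum_{ij}m_{ij}m'_{ij}$.

A *renormalization class* is a family $\mathcal W$ of continuous diffusion matrices, closed under positive multiples, with the following property. For $w\in\mathcal W$, the martingale problem for each $A_x^{c,w}$ is well-posed and has a unique invariant law $\nu_x^{c,w}$, and $F_cw(x):=\nu^{c,w}_x(w)$ defines an element of $\mathcal W$. A *fixed shape* is a ray $\{\lambda w:\lambda>0\}$, $w\ne0$, that every $F_c$ maps into itself.

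Given positive migration constants $(c_n)_{n\ge0}$, write
$$F^{(n)}:=F_{c_{n-1}}\circ\dots\circ F_{c_0},\qquad s_n:=\sum_{k<n}\frac1{c_k},\qquad \gamma_n:=\frac1{c_ns_n}=\frac{s_{n+1}}{s_n}-1\qquad(n\ge1).$$
The *clustering regime* is the case $s_n\to\infty$, or equivalently $\sum_n(\gamma_n\wedge1)=\infty$.

Few renormalization classes are known in two dimensions. We therefore use a weaker notion that requires no uniqueness.

**Definition 1 (Orbits).** An *orbit* of $w$ is a sequence of diffusion matrices $(w_n)_{n\geq 0}$ with $w_0=w$, together with Borel probability kernels $\nu^n$ on $Q$, such that
$$\nu^n_x\big(A_x^{c_n,w_n}f\big)=0\quad\text{and}\quad w_{n+1}(x)=\nu^n_x(w_n)\qquad(n\ge0,\ x\in Q,\ f\in C^2(Q)).$$
Its *iterated kernels* are $K_{n,k}:=\nu^{n-1}\cdots\nu^k$ and $K_n:=K_{n,0}$.

If $w$ belongs to a renormalization class, then $w_n=F^{(n)}w$ is an orbit.

### 1.2 Known results

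The limit of $s_nF^{(n)}w$ is known for simplices whose vertices form the effective boundary [BCGH95, DGV95] and for isotropic matrices [HS98]. Diagonal matrices on the quadrant are studied in [DGHSS08]. The work closest to ours is that of Fleischmann and Swart [FS06], which is contained in Chapter 2 of [Swa07]. We use the numbering of the latter.

Write $v(t):=t(1-t)$ and $v_i(x):=v(x_i)$. Other functions of one variable are regarded as functions on $Q$ through the first coordinate. Put $w^p:=\operatorname{diag}(v_1,p\,v_2)$. For $l,r\in\{0,1\}$, let $B_{l,r}$ consist of the four corners of $Q$, together with the left side if $l=0$ and the right side if $r=0$.

The class $\mathcal W_{\rm cat}$ consists of the positive multiples of the $w^p$ with $p\ge0$ Lipschitz. It is a renormalization class, and
$$(1+\gamma)F_{1/\gamma}w^p=w^{U_\gamma p}\tag{1.1}$$
for the log-Laplace operators $U_\gamma$ recalled in (3.1) below [Swa07, Proposition 2.18].

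The main result of [FS06], which is [Swa07, Theorem 2.17], reads as follows. Let $w\in\mathcal W_{\rm cat}$ have effective boundary $B_{l,r}$, let $s_n\to\infty$, and let $\gamma_n\to\gamma^*<\infty$. Then $s_nF^{(n)}w\to w^{p^*}$ uniformly. Here $p^*=1$ for $B_{1,1}$ and $p^*=0$ for $B_{0,0}$. For $B_{0,1}$, the function $p^*=p^*_{\gamma^*}$ is the unique nonnegative Lipschitz solution with $p(0)=0<p(1)$ of
$$U_{\gamma^*}p=p\quad(\gamma^*>0),\qquad\qquad \tfrac12vp''+p(1-p)=0\quad(\gamma^*=0).\tag{1.2}$$
The case $B_{1,0}$ is the mirror image of $B_{0,1}$, and we omit it from now on.

Simulations reported in [Swa07, Section 2.1.7] suggest that these limits attract far more general matrices. Proving this is listed as an open problem in Section 2.2.2 there, along with the case $\gamma^*=\infty$, the dependence of $p^*_{\gamma^*}$ on $\gamma^*$, and the convergence of the kernels. Conjecture 2.9 there asserts that $s_nF^{(n)}w$ converges in every renormalization class on a compact domain, provided $s_n\to\infty$ and $\gamma_n$ has a limit in $[0,\infty]$.

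### 1.3 Main result

Let $\Sigma_z(w)$ be the set of unit vectors $\xi$ such that $w(x^j)/\operatorname{tr}w(x^j)\to\xi\xi^{\mathsf T}$ for some $x^j\to z$ with $w(x^j)\neq0$. These are the directions in which the diffusion can become one-dimensional near $z$.

**Definition 2 (Admissible matrices).** A continuous diffusion matrix $w$ with effective boundary $B=B_{l,r}$ is *admissible* if for all $z\in B$ and $\xi\in\Sigma_z(w)$, either $\xi$ is horizontal, or $\xi$ is vertical and $z$ is an isolated point of $B$.

Only the behavior of $w$ near $B$ matters. It suffices that $|w_{12}|\le\kappa\sqrt{w_{11}w_{22}}$ near $B$ for some $\kappa<1$, and that $w_{22}\le Kw_{11}$ near the sides contained in $B$. In particular, all of $\mathcal W_{\rm cat}$ is admissible.

Below, $\|\cdot\|$ is the supremum norm and $\mathrm{id}(x):=x$.

**Theorem 3 (Main result).** *Let $s_n\to\infty$, let $w$ be admissible with effective boundary $B$, and let $(w_n)$ be any orbit of $w$.*

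**(a)** *One has $\|s_nw_n-w^{p_n}\|\to0$, where*
$$p_n:=\begin{cases}1&\text{if }B=B_{1,1},\\ 0&\text{if }B=B_{0,0},\\ U_{\gamma_{n-1}}\circ\dots\circ U_{\gamma_1}(\mathrm{id})&\text{if }B=B_{0,1}.\end{cases}$$

**(b)** *If $B=B_{0,1}$ and $\gamma_n\to\gamma^*\in[0,\infty]$, then $p_n\to p^*_{\gamma^*}$ uniformly. For $\gamma^*<\infty$ this is the function in (1.2), while*
$$p^*_\infty(x)=\frac{(2+\lambda)x}{2+\lambda x}.$$
*Here $\lambda$ is the unique positive number for which the solution of*
$$(1-y)(2+\lambda y)\phi''=2(2+\lambda)\phi,\qquad\phi(0)=1,\quad\phi(1)=0,$$
*satisfies $\phi'(0)=-\lambda$. Moreover, $U_\gamma p^*_\infty\to p^*_\infty$ as $\gamma\to\infty$.*

**(c)** *The map $\gamma^*\mapsto p^*_{\gamma^*}$ is continuous on $[0,\infty]$ and is not constant. No admissible matrix with effective boundary $B_{0,1}$ generates a fixed shape.*

As a consequence, [Swa07, Conjecture 2.10] holds for admissible matrices.

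**Corollary 4 (Limits of iterated kernels).** *In the setting of Theorem 3, let $\gamma_n\to\gamma^*\in[0,\infty]$ and $w^*:=\lim s_nw_n$. Then $K_n(x,\cdot)\Rightarrow K^*_x$ uniformly in $x$, where $K_x^*$ is*

1. *the long-time limit law of the chain with kernel $\nu^{1/\gamma^*,w^*}$ started in $x$, if $0<\gamma^*<\infty$;*
2. *the long-time limit law of the diffusion with generator $w^*:\nabla^2$ started in $x$, if $\gamma^*=0$;*
3. *$\lim_{\gamma\to\infty}\nu_x^{1/\gamma,w^*}$, if $\gamma^*=\infty$.*

Orbits exist for a wide class of matrices with two-way interaction.

**Proposition 5 (Existence of orbits).** *Let $w$ be continuous with effective boundary $B_{l,r}$, positive definite on $(0,1)^2$, and such that $w_{ii}\le Kv_i$ $(i=1,2)$ for some $K$. Then $w$ has an orbit, for any migration constants.*

Definition 2 excludes vertical directions along the sides in $B$, and oblique directions everywhere on $B$. Neither exclusion can be dropped.

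**Theorem 6 (Counterexamples).** *There is a renormalization class $\mathcal W_\triangle\supset\mathcal W_{\rm cat}$ with the following properties.*

**(a)** *For any migration constants with $s_n\to\infty$, there is a diagonal $C^\infty$ matrix $w\in\mathcal W_\triangle$, positive definite on $(0,1)^2$ and with effective boundary $B_{0,0}$, such that*
$$\liminf_{n\to\infty}s_nF^{(n)}w_{22}(\tfrac12,\tfrac12)=0,\qquad\limsup_{n\to\infty}s_nF^{(n)}w_{22}(\tfrac12,\tfrac12)=\tfrac14 .$$
*In particular, [Swa07, Conjecture 2.9] is false.*

**(b)** *The Lipschitz matrix $w_{ij}(x):=x_i\wedge x_j-x_ix_j$ belongs to $\mathcal W_\triangle$, has effective boundary $B_{1,1}$, and satisfies $(1+\gamma)F_{1/\gamma}w=w$ for all $\gamma>0$. Thus the effective boundary $B_{1,1}$ does not determine the fixed point.*

### 1.4 Methods

The proofs in [FS06] rest on a branching process, which is only available when the catalyst is autonomous. We work instead with the stationarity equation and suitable test functions.

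The central step is Proposition 8. It says that, after rescaling, the smallest eigenvalue of the diffusion matrix contributes nothing in the limit. Its proof combines a Hopf-type barrier with a one-sided version of the invariant harmonics of [HS98, Swa00]. This settles the cases $B_{1,1}$ and $B_{0,0}$. For $B_{0,1}$, we then compare the orbit with iterates of the operators $U_\gamma$, and show that these forget their initial condition exponentially fast.

### 1.5 Open problems

We do not treat the other three effective boundaries simulated in [Swa07], which contain horizontal sides. We do not know whether the orbits in Proposition 5 are unique, although by Theorem 3 all orbits of an admissible matrix have the same asymptotics. Finally, we do not claim that admissibility is necessary for convergence.

### 1.6 Outline

Section 2 shows that the two components decorrelate. Section 3 studies the operators $U_\gamma$, and Section 4 compares them with general orbits. Theorem 3 and Corollary 4 are proved in Section 5, and Proposition 5 and Theorem 6 in Section 6.

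## 2 Decorrelation

Up to and including Section 5, the assumptions of Theorem 3 are in force. Terms $o(1)$ are uniform on $Q$. We write $m[\xi]:=\xi\cdot m\xi$ and
$$C_n:=s_nw_n,\qquad a_n:=C_{n,11},\qquad q_n:=C_{n,22}.$$

### 2.1 Basic facts

By Definition 1,
$$\nu^n_x\big((y-x)\cdot\nabla f\big)=c_n^{-1}\nu^n_x(w_n:\nabla^2f)=\gamma_n\nu^n_x(C_n:\nabla^2f),\qquad C_{n+1}=(1+\gamma_n)\nu^nC_n,\tag{2.1}$$
where expressions involving $\gamma_n$ require $n\ge1$.

The following consequences go back to [BCGH95]. Polynomial test functions show that $\nu^n_x$ has mean $x$ and covariance matrix $w_{n+1}(x)/c_n$. Hence $K_n(x,\cdot)$ has mean $x$ and covariance matrix $C_n(x)$. In particular,
$$a_n=v_1-K_nv_1,\qquad q_n=v_2-K_nv_2,\tag{2.2}$$
and $K_n(\operatorname{tr}w)\le1/(2s_n)$. It follows that
$$\|K_nf\|\to0\quad\text{for continuous $f$ vanishing on $B$},\qquad\text{and so}\quad\|v_1-a_n\|\to0.\tag{2.3}$$

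We also need an occupation formula. Let $\nu$ satisfy $\nu(A_x^{c,\tilde w}f)=0$ for all $f$, let $\xi$ be a unit vector, and put $t:=\xi\cdot(y-x)$. Taking for $f$ a function of $t$ with $f'(0)=0$ and $f''=\varphi$ gives
$$\nu\big(\tilde w[\xi]\,\varphi(t)\big)=c\int\varphi(a)\rho(a)\,da,\qquad\rho(a):=\begin{cases}\nu(t;\,t>a)&(a>0),\\ \nu(-t;\,t<a)&(a<0).\end{cases}\tag{2.4}$$
This extends to bounded Borel $\varphi$. On each half-line, $\rho$ is nonincreasing in $|a|$, and it vanishes for $|a|\ge\sqrt2$.

### 2.2 Degenerate directions

One renormalization step turns the local condition of Definition 2 into a global one.

**Lemma 7 (Degenerate directions come from the boundary).** *If $x\in Q$ and $\xi\in\Sigma_x(w_1)$, then $\xi\in\Sigma_z(w)$ for some $z\in B\cap(x+\mathbb R\xi)$.*

**Proof.** Let $\eta\perp\xi$ be a unit vector and let $c:=c_0$. A nonnegative definite matrix $m$ of trace one equals $\xi\xi^{\mathsf T}$ if and only if $m[\eta]=0$.

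First let $x\in B$, and suppose that $\xi\notin\Sigma_x(w)$. Then there are $\delta\in(0,1)$ and $R$ such that $w[\xi]\le R\,w[\eta]$ within distance $3\delta$ of $x$. Let $|x'-x|\le\delta$, and put $\nu:=\nu^0_{x'}$, $t:=\xi\cdot(y-x')$ and $u:=\eta\cdot(y-x')$. By the monotonicity of $\rho$ and Chebyshev's inequality,
$$\frac{\delta}{\sqrt2}\,w_1(x')[\xi]\le\nu(w[\xi];|t|\le\delta)\le R\,\nu(w[\eta])+\|\operatorname{tr}w\|\,\nu(|u|>\delta)\le\Big(R+\frac{\|\operatorname{tr}w\|}{c\delta^2}\Big)w_1(x')[\eta].$$
This contradicts $\xi\in\Sigma_x(w_1)$. So we can take $z=x$.

Now let $x\notin B$. Choose $x^j\to x$ as in the definition of $\Sigma_x(w_1)$, and a cluster point $\nu$ of the laws $\nu^0_{x^j}$. Since $w$ is continuous, $\nu(A^{c,w}_xf)=0$ for all $f$, and $\nu(w[\eta])=0$. Hence $\nu$ lives on $x+\mathbb R\xi$, and $w$ is a multiple of $\xi\xi^{\mathsf T}$ on its support. Also $\nu\ne\delta_x$, since $w(x)\ne0$.

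Let $t_+>0$ be the maximum of $t=\xi\cdot(y-x)$ on the support of $\nu$, and let $z:=x+t_+\xi$. For $0<a<t_+$, formula (2.4) gives
$$0<\nu(w[\xi];\,t>a)\le c\,(t_+-a)\,t_+\,\nu(t>a).$$
Let $a\uparrow t_+$. The first inequality shows that $\xi\in\Sigma_z(w)$, and the second that $w(z)=0$. ∎

Let $\lambda_{\min}$ denote the smallest eigenvalue, which is a concave function of a matrix. Consider the compact closure of
$$\{(x,w_1(x)/\operatorname{tr}w_1(x)):w_1(x)\ne0\}.$$
By Lemma 7 and admissibility, if $(x,m)$ lies in this set and $\lambda_{\min}(m)=0$, then either $m=\operatorname{diag}(1,0)$, or $m=\operatorname{diag}(0,1)$ and $x$ lies on a vertical side not contained in $B$. By compactness, for each $\varepsilon>0$ there is an $R$ such that
$$\begin{array}{rll}
\text{(i)}&|w_{1,12}|\le\varepsilon\operatorname{tr}w_1+R\,\lambda_{\min}(w_1),\\
\text{(ii)}&w_{1,22}\le\varepsilon\operatorname{tr}w_1+R\,\lambda_{\min}(w_1)&\text{if }B=B_{0,0},\\
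\text{(iii)}&w_{1,22}\le R\,w_{1,11}\ \text{ on }\{x_1\le1-\varepsilon\}&\text{if }B=B_{0,1}.
\end{array}\tag{2.5}$$

### 2.3 Extinction of the smallest eigenvalue

**Proposition 8 (Extinction).** *The functions $b_n:=s_nK_{n,1}\lambda_{\min}(w_1)$ tend to zero uniformly.*

**Proof.** By Jensen's inequality, $b_n\le\lambda_{\min}(C_n)\le a_n$. So there is a smallest $\beta\ge0$ such that $r_n:=(b_n-\beta a_n)_+$ tends to zero uniformly. We assume that $\beta>0$ and derive a contradiction.

**1°. A barrier.** Choose an integer $N\ge2$ with $\frac34N^2\ge(N+1)/\beta$. Let $\psi$ solve $\psi''=-v^{N-2}$ with $\psi(0)=\psi(1)=0$, and put
$$g(y):=v(y_1)^Ne^{4Ny_2}+\psi(y_1).$$
Then $g$ vanishes on the vertical sides, and $g\ge\kappa v_1$ for some $\kappa\in(0,1)$. The Hessian of the first term of $g$ is
$$v^{N-2}e^{4Ny_2}\big(\zeta\zeta^{\mathsf T}-N(1-2v)\operatorname{diag}(1,0)\big),\qquad\zeta:=N(v',4v),$$
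and $|\zeta|^2=N^2(1-4v+16v^2)\ge\frac34N^2$. Hence, with $A:=(N+1)e^{4N}$,
$$-m:\nabla^2g(z)\le H(m):=A\big(m_{11}-\lambda_{\min}(m)/\beta\big)_+\qquad(z\in Q,\ m\ge0).$$
The function $H$ is convex, positively homogeneous, and at most $Am_{11}$.

**2°. Transport of the barrier.** For fixed $x$, let
$$f(y):=\int_0^1\big(g(x+t(y-x))-g(x)\big)\frac{dt}t .$$
Then $(y-x)\cdot\nabla f=g(y)-g(x)$ and $\nabla^2f(y)=\int_0^1t\,\nabla^2g(x+t(y-x))\,dt$. So (2.1) gives $g-\nu^jg\le(2c_j)^{-1}\nu^jH(w_j)$. Applying $K_{n,j+1}$ and summing over $j<n$, we get
$$g-K_ng\le\tfrac12\sum_{j<n}c_j^{-1}K_{n,j}H(w_j).$$

Let $M:=A/\kappa$, and let $k=k(n)$ be the largest index with $s_k\le s_n/M$. Then $k\to\infty$. For $j<k$ we use $K_{n,j}H(w_j)\le Aw_{n,11}$. For $j\ge k$, Jensen's inequality gives $K_{n,j}H(w_j)\le K_{n,k}H(w_k)$. Moreover,
$$H(C_k)\le\frac A\beta(\beta a_k-b_k)_+=\frac A\beta(\beta a_k-b_k+r_k).$$
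The operator $\frac{s_n}{s_k}K_{n,k}$ maps $a_k$ to $a_n$ and $b_k$ to $b_n$. Using $g\ge\kappa a_n$ and (2.3), we obtain
$$\kappa a_n-o(1)\le\frac\kappa2a_n+\frac A{2\beta}\Big(\beta a_n-b_n+\frac{s_n}{s_k}K_{n,k}r_k\Big).\tag{2.6}$$

**3°. The remainder.** Since $s_n/s_{k+1}\le M$, the term $\frac{s_n}{s_k}K_{n,k}r_k$ is at most $M\|(1+\gamma_k)\nu^kr_k\|$. Choose positive $\delta_k\to0$ that bound both $\|r_k\|$ and $\|v_1-a_k\|$. Then $r_k\le a_k\wedge\delta_k\le a_k\varphi_k$, where $\varphi_k:=1\wedge(2\delta_k/v)$. Apply (2.4) in the horizontal direction, where $\rho\le1$. This gives
$$(1+\gamma_k)\nu^kr_k\le\delta_k+\int_0^1\varphi_k(a)\,da\longrightarrow0 .$$
Now (2.6) yields $b_n\le\beta(1-\kappa/A)a_n+o(1)$, which contradicts the minimality of $\beta$. ∎

Apply $s_nK_{n,1}$ to (2.5) (i) and (ii), and use Proposition 8 and $\operatorname{tr}C_n\le\frac12$. Since $|w_{n,12}|\le K_{n,1}|w_{1,12}|$, we find that
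$$\|C_{n,12}\|\to0,\qquad\big\|(1+\gamma_n)\nu^n|C_{n,12}|\big\|\to0,\tag{2.7}$$
and
$$\|q_n\|\to0\qquad\text{if }B=B_{0,0}.\tag{2.8}$$

### 2.4 Bounds on the reactant

**Lemma 9 (A priori bounds).** *Let $B=B_{0,1}$.*

**(a)** *There is a $K$ such that $q_n\le Ka_n$ on $\{x_1\le\frac12\}$ for all $n\ge1$.*

**(b)** *One has $q_n(x)\ge x_1v(x_2)-o(1)$.*

**Proof.** (a) Suppose that $q_n\le Ra_n$ on $\{y_1\le\theta\}$, and let $x_1\le\theta'<\theta$. By Chebyshev's inequality,
$$\nu^n_x(q_n)\le\big(R+\gamma_n(\theta-\theta')^{-2}\big)\nu^n_x(a_n).$$
Starting from (2.5) (iii), this proves the bound for each fixed $n$, with a constant that depends on $n$.

Choose $n_0$ such that $a_n\ge\frac18$ on $\{\frac14\le x_1\le\frac34\}$ for $n\ge n_0$. On this strip, $q_n\le2a_n$. Choose $K\ge4002$ such that the claim holds for $n\le n_0$. Assume that it holds for some $n\ge n_0$. It remains to show that $\nu(Ka_n-q_n)\ge0$ for $\nu=\nu^n_x$ with $x_1<\frac14$.

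Put $t:=(y_1-\frac14)_+$ and $f:=t^4(e^{y_2}-4)$. Then $(y-x)\cdot\nabla f\le(5e-16)t^4\le0$. Since $8t^3|C_{n,12}|\le\frac12t^4q_n+32t^2a_n$, we also have
$$C_n:\nabla^2f\ge\tfrac12t^4q_n-125\,t^2a_n .$$
By (2.1), it follows that $\nu(q_n;y_1>\frac34)\le4000\,\nu(a_n;y_1>\frac14)$. Therefore
$$\nu(Ka_n-q_n)\ge(K-2)\,\nu(a_n;y_1>\tfrac14)-\nu(q_n;y_1>\tfrac34)\ge0 .$$

(b) Let $x^n\to x$ and $K_n(x^n,\cdot)\Rightarrow\mu$ along a subsequence. By (2.3) and (2.7), $\mu$ lives on $B_{0,1}$, has mean $x$, and has uncorrelated coordinates. So it gives mass $x_1x_2$ to $(1,1)$ and mass $x_1(1-x_2)$ to $(1,0)$. These two atoms contribute $x_1v(x_2)$ to the variance of $y_2$, which is $\lim q_n(x^n)$. ∎

## 3 The log-Laplace operators

### 3.1 Duality

Fix $\gamma>0$ and $x\in[0,1]$. Let $\mathbf y$ be the diffusion on $[0,1]$ with generator
$$L:=v(y)\partial_y^2+\gamma^{-1}(x-y)\partial_y ,$$
semigroup $P_t$, and invariant law $\Gamma$. Let $\tau$ be an independent exponential time with mean $\gamma/2$, and put $Z(p):=2\int_0^\tau p(\mathbf y_t)\,dt$. The operator in (1.1) is
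$$U_\gamma p(x)=(1+\gamma^{-1})\,\Gamma(1-\phi),\qquad\phi(y):=E^y\big[e^{-Z(p)}\big].\tag{3.1}$$
It is monotone and concave, maps $0$ to $0$, and is Lipschitz with constant $1+\gamma$ in the supremum norm.

The law $\Gamma$ is the beta distribution with parameters $x/\gamma$ and $(1-x)/\gamma$. Hence, for affine $\ell$,
$$(1+\gamma)\Gamma(\ell v)=\ell(\theta_\gamma(x))\,v(x),\qquad\theta_\gamma(x):=\tfrac12+\frac{x-\frac12}{1+2\gamma}.\tag{3.2}$$

Let $h_m(x):=1-(1-x)^m$. We use the following bound from [FS06], which is [Swa07, Lemma 2.78]:
$$U_\gamma h_7\le h_7\qquad(\gamma>0).\tag{3.3}$$

For integers $m\ge7$, let $\mathcal G_m$ be the set of functions $p(x)=1-E[(1-x)^N]$, where $N$ is a positive integer-valued random variable with $E[N]\le m$. This set is compact in $C[0,1]$, and its elements satisfy $\mathrm{id}\le p\le h_m\le m\cdot\mathrm{id}$.

For $f(y)=\sum_{k\ge0}\alpha_k(1-y)^k$, put $[f]:=\sum_kk^2|\alpha_k|$. If $[f]<\infty$, then $f\in C^2[0,1]$ and $\|f'\|,\|f''\|\le[f]$. For $p\in\mathcal G_m$ we have $[p]=E[N^2]$.

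**Lemma 10 (Regularity).** *One has $[P_tf]\le e^{-t/\gamma}[f]$. If $p\in\mathcal G_m$, then $U_\gamma p\in\mathcal G_m$, and*
$$[\phi]\le\gamma(1+2\gamma)[p],\qquad[U_\gamma p]\le(1+\gamma)(1+2\gamma)[p].$$

**Proof.** We use the sampling argument of [Swa07, Lemmas 2.72–2.74]. The classical moment duality reads
$$P_t(1-y)^k=E\big[(1-y)^{k_t}(1-x)^{l_t}\big].$$
Here $(k_t,l_t)$ starts in $(k,0)$, and jumps from $(i,l)$ to $(i-1,l)$ at rate $i(i-1)$ and to $(i-1,l+1)$ at rate $i/\gamma$. Since $E[k_t^2]\le kE[k_t]\le k^2e^{-t/\gamma}$, the first claim follows.

Let $\sigma_1,\dots,\sigma_J$ be the points in $[0,\tau]$ of an independent Poisson process with rate $2$. Then $P[J\ge j]=(\frac\gamma{1+\gamma})^j$ and
$$\phi(y)=E^y\prod_{i\le J}\big(1-p(\mathbf y_{\sigma_i})\big)=E^y\prod_{i\le J}(1-\mathbf y_{\sigma_i})^{N_i},$$
where the $N_i$ are independent copies of $N$. Put $S:=N_1+\dots+N_J$.

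Applying the duality between successive times $\sigma_i$ gives $\phi(y)=E[(1-y)^{M}(1-x)^{M'}]$ with $M+M'\le S$. Running the dual on to time infinity gives $\Gamma\phi=E[(1-x)^{M''}]$. Here $1\le M''\le S$ if $J\ge1$, $M''=0$ if $J=0$, and the law of $M''$ does not depend on $x$. Thus
$$U_\gamma p(x)=1-E\big[(1-x)^{M''}\,\big|\,J\ge1\big].$$
The two bounds follow from $E[S^2|J]\le J^2[p]$, $E[J^2]=\gamma(1+2\gamma)$, and $E[J^2|J\ge1]=(1+\gamma)(1+2\gamma)$.

Finally, $p\le\frac m7h_7$. So concavity and (3.3) give $U_\gamma p\le\frac m7h_7\le m\cdot\mathrm{id}$, which means that $E[M''|J\ge1]\le m$. ∎

### 3.2 Loss of memory

Write $U_{n,k}:=U_{\gamma_{n-1}}\circ\dots\circ U_{\gamma_k}$ and $T_{n,k}:=\sum_{k\le j<n}(\gamma_j\wedge1)$.

**Proposition 11 (Exponential loss of memory).** *For any positive constants $\gamma_j$ and any $p\in\mathcal G_m$,*
$$0\le U_{n,k}p-U_{n,k}\mathrm{id}\le2m\,e^{-T_{n,k}/66}.$$

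**Proof.** Let $f_j:=U_{j,k}\mathrm{id}\in\mathcal G_7$ and $D_j:=U_{j,k}p-f_j\ge0$. With $\gamma=\gamma_j$ and $\mathbf y$ stationary, define a positive linear operator by
$$R_jf(x):=(1+\gamma^{-1})E\big[Z(f)e^{-Z(f_j)}\big].$$
Then $D_{j+1}\le R_jD_j$. We construct a Lyapunov function. Put $\tilde\gamma_j:=\gamma_j/(1+2\gamma_j)$.

Keep each point $\sigma_i$ with probability $f_j(\mathbf y_{\sigma_i})$. Given $\mathbf y$ and $\tau$, the number of kept points is Poisson with mean $Z(f_j)$. We have $f_j\ge\mathrm{id}$, and $E[\mathbf y_s\mathbf y_t]=x^2+e^{-|t-s|/\gamma}\operatorname{Var}(\mathbf y_0)\ge x^2$. Therefore
$$f_{j+1}-R_jf_j=(1+\gamma^{-1})P[\text{at least two points are kept}]\ge(1+\gamma^{-1})P[J\ge2]\,x^2\ge\tilde\gamma_jx^2 .$$
For $\psi(x):=x(1-x)^2$, formula (3.2) gives
$$\psi-R_j\psi\ge\psi-(1+\gamma)\Gamma\psi=\tilde\gamma_j\,x(1-x)(1-2x)\ge\tilde\gamma_j(x-3x^2).$$
The functions $V_j:=3f_j+\psi$ thus satisfy $3x\le V_j\le22x$ and
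$$R_jV_j\le V_{j+1}-\tilde\gamma_jx\le(1-\tilde\gamma_j/22)V_{j+1}.$$
The claim follows, since $D_k\le\frac m3V_k$, $V_n\le4$, and $\tilde\gamma_j\ge\frac13(\gamma_j\wedge1)$. ∎

## 4 Comparison with catalytic Wright–Fisher diffusions

In this section $B=B_{0,1}$. For $p\in\mathcal G_m$ and affine $\ell\ge0$ on $[0,1]$, put
$$\Delta^+_n(p,\ell):=\|(q_n-pv_2-\ell v_1)_+\|,\qquad\Delta^-_n(p):=\|(pv_2-q_n)_+\|.$$
Let $\varepsilon_n:=\|v_1-a_n\|+\|C_{n,12}\|$. This tends to zero by (2.3) and (2.7).

For a given attraction point $x$, we write
$$u:=y_2-x_2,\qquad\zeta:=v(x_2)-u^2=v(y_2)-(1-2x_2)u .$$

### 4.1 Bounded steps

**Lemma 12 (Bounded steps).** *For each $T$ there is a constant $K_T$ such that, if $\gamma:=\gamma_n\le T$, then*
$$\Delta^+_{n+1}(U_\gamma p,\ell\circ\theta_\gamma)\le(1+\gamma)\Delta^+_n(p,\ell)+K_T\gamma\varepsilon_n([p]+\|\ell\|),$$
$$\Delta^-_{n+1}(U_\gamma p)\le(1+\gamma)\Delta^-_n(p)+K_T\gamma\varepsilon_n[p].$$

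**Proof.** We may assume that $[p]<\infty$. Fix $x\in Q$, let $\nu:=\nu^n_x$ and $d:=v_1-a_n$, and use the notation of Section 3.1 with attraction point $x_1$. The measure $\nu$ annihilates the range of $\mathcal A:=A^{1/\gamma,C_n}_x$.

Let $[f]<\infty$, and put
$$f_0:=\int_0^\infty(P_tf-\Gamma f)\,dt,\qquad f_1:=\int_0^\infty e^{-t/\gamma}P_tf\,dt .$$
By Lemma 10, $[f_0],[f_1]\le\gamma[f]$. Moreover,
$$\mathcal Af_0=\Gamma f-f-df_0'',\qquad\mathcal A(uf_1)=-uf-duf_1''+2C_{n,12}f_1' .$$
Hence
$$|\nu f-\Gamma f|\le\gamma\varepsilon_n[f],\qquad|\nu(uf)|\le2\gamma\varepsilon_n[f].\tag{4.1}$$

The function $\phi$ in (3.1) is $C^2$ by Lemma 10. By the Feynman–Kac formula it solves $(2/\gamma+2p-L)\phi=2/\gamma$. With this, the identity $\nu(\mathcal A(\phi\zeta))=0$ becomes
$$\gamma^{-1}\nu(u^2)=\gamma^{-1}v(x_2)\,\nu(1-\phi)+\nu\big(\phi(q_n-pv_2)\big)+(1-2x_2)\nu(up\phi)+\nu\big(\tfrac12d\phi''\zeta+2C_{n,12}\phi'u\big).$$
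The left side equals $q_{n+1}(x)/(1+\gamma)$.

Both $\phi$ and $1-p$ have nonnegative coefficients $\alpha_k$ with sum at most one, so $[p\phi]\le3[\phi]+2[p]$. Therefore (3.1), (4.1) and Lemma 10 give
$$q_{n+1}(x)=U_\gamma p(x_1)v(x_2)+(1+\gamma)\nu\big(\phi(q_n-pv_2)\big)+O(\gamma\varepsilon_n[p]),$$
with a constant that depends only on $T$. Since $0\le\phi\le1$, the middle term lies between $-(1+\gamma)\Delta_n^-(p)$ and $(1+\gamma)(\Delta^+_n(p,\ell)+\nu(\ell v_1))$. Finally, by (3.2) and (4.1),
$$(1+\gamma)\nu(\ell v_1)=\ell(\theta_\gamma(x_1))v(x_1)+O(\gamma\varepsilon_n\|\ell\|).$$
∎

### 4.2 Large steps

For $p\in\mathcal G_m$, the function $p(y)/y$ is continuous on $[0,1]$. For $k\ge2$, let $\phi_k\in C^2[0,1]$ solve
$$v\phi_k''=k(k-1)\,p\,\phi_k,\qquad\phi_k(0)=1,\quad\phi_k(1)=0.\tag{4.2}$$
To construct it, solve the Volterra equation
$$\chi(y)=1+k(k-1)\int_y^1\frac{t-y}{1-y}\,\frac{p(t)}t\,\chi(t)\,dt,$$
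whose kernel is bounded and nonnegative, and normalize $(1-y)\chi(y)$. The solution of (4.2) is unique by the maximum principle, and it is convex and decreasing. Put
$$\lambda(p):=-\phi_2'(0)>0,\qquad U_\infty p(x):=\frac{(2+\lambda(p))x}{2+\lambda(p)x}.$$

**Lemma 13 (Large steps).** *Let $\gamma^j\to\infty$ and $x^j\to x$. Let $C^j$ be diffusion matrices and $\nu_j$ probability measures with $\nu_j(A^{1/\gamma^j,C^j}_{x^j}f)=0$ for all $f$. Assume that*
$$\|C^j_{11}-v_1\|\to0,\quad\gamma^j\nu_j|C^j_{12}|\to0,\quad C^j_{22}\le KC^j_{11}\text{ on }\{y_1\le\tfrac12\},\quad C^j_{22}\ge y_1v_2-o(1).$$
*Let $p\in\mathcal G_m$, and let $\ell\ge0$ be affine.*

**(a)** *If $C^j_{22}\le pv_2+\ell v_1+o(1)$, then*
$$\limsup_j(1+\gamma^j)\nu_j(C^j_{22})\le U_\infty p(x_1)v(x_2)+\ell(\tfrac12)v(x_1).$$

**(b)** *If $C^j_{22}\ge pv_2-o(1)$, then*
$$\liminf_j(1+\gamma^j)\nu_j(C^j_{22})\ge U_\infty p(x_1)v(x_2).$$

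**Proof.** The total mass of $\gamma^jC^j_{ii}\nu_j$ is the variance of $y_i$ under $\nu_j$, so it is at most $\frac14$. Along a subsequence, $\nu_j\Rightarrow\nu$ and $\gamma^jC^j_{ii}\nu_j\Rightarrow\mu_i$. The quantity to be estimated then tends to $\nu(u^2)$, and
$$\nu\big((y-x)\cdot\nabla f\big)=\mu_1(\partial_1^2f)+\mu_2(\partial_2^2f)\qquad(f\in C^2(Q)).\tag{4.3}$$

We collect three facts.

- Since $\nu_j(C^j_{ii})\to0$, we have $\nu(v_1)=\nu(y_1v_2)=0$. So $\nu$ lives on $B_{0,1}$, and $\nu(y_1=1)=x_1$.
- Taking $f=f(y_1)$ in (4.3) shows that the first marginal of $\mu_1$ is $v(x_1)$ times Lebesgue measure. Since $\mu_2\le K\mu_1$ on $\{y_1<\frac12\}$, the measure $\mu_2$ does not charge the left side.
- Taking $f=u$ and $f=(y_1-x_1)u$ gives $\nu(u;y_1=0)=\nu(u;y_1=1)=0$. Then $f=\phi_2u$ gives $\mu_1(\phi_2''u)=0$.

Now insert $f=\phi_2\zeta$ into (4.3), and write $\lambda=\lambda(p)$. By the facts above, we obtain
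$$(2+\lambda x_1)\big(v(x_2)-\nu(u^2)\big)-2(1-x_1)v(x_2)=\mu_1(\phi_2''v_2)-2\mu_2(\phi_2).$$
Equivalently,
$$\nu(u^2)=U_\infty p(x_1)v(x_2)+\frac2{2+\lambda x_1}\int_{\{0<y_1<1\}}\phi_2\Big(d\mu_2-\frac{pv_2}{v_1}\,d\mu_1\Big).$$
In case (a), the signed measure in brackets is at most $\ell\mu_1$ on the open strip, and $\mu_1(\ell)=\ell(\frac12)v(x_1)$. In case (b) it is nonnegative. Since $0\le\phi_2\le1$, both claims follow. ∎

By (2.3), (2.7) and Lemma 9, the standing assumptions of Lemma 13 hold for our orbit along any subsequence on which $\gamma_n\to\infty$. They also hold for $C^j=w^{p^j}$ with $p^j\in\mathcal G_m$. In view of (1.1), the latter case gives
$$\gamma^j\to\infty\ \text{ and }\ p^j\to p\text{ in }\mathcal G_m\qquad\Longrightarrow\qquad\|U_{\gamma^j}p^j-U_\infty p\|\to0.\tag{4.4}$$

### 4.3 Many steps

Put $\theta_{n,k}(x):=\frac12+(x-\frac12)\prod_{k\le j<n}(1+2\gamma_j)^{-1}$.

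**Proposition 14 (Comparison).** *Let $k=k(n)\to\infty$ with $k\le n$ and $\sup_nT_{n,k}<\infty$. Let $p\in\mathcal G_m$, and let $\ell\ge0$ be affine.*

**(a)** *If $\Delta^+_n(p,\ell)\to0$, then $\Delta^+_n(U_{n,k}p,\ell\circ\theta_{n,k})\to0$.*

**(b)** *If $\Delta^-_n(p)\to0$, then $\Delta_n^-(U_{n,k}p)\to0$.*

**Proof.** We may pass to subsequences. The number of $j\in[k,n)$ with $\gamma_j\ge1$ is bounded. So, along a subsequence, $[k,n)$ splits into a fixed number of consecutive pieces. Each piece is either a single step with $\gamma_j\to\infty$, or a possibly empty interval with $\sum\gamma_j\le T$ for a fixed $T$.

It suffices to show that each piece carries the property $\Delta^\pm\to0$ from its beginning to its end, for inputs $p\in\mathcal G_m$ and bounded $\ell$ that may depend on $n$.

For a single large step, we may assume by compactness that $p$, $\ell$, and the points at which the supremum is nearly attained all converge. The claim then follows from Lemma 13 and (4.4).

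For an interval, replace $N$ by $N\wedge R$ in the definition of $p$, where $R$ is a large integer. This changes the input by at most $m/R$, and the output by at most $e^Tm/R$. By Lemma 10, all iterates of the truncated function have seminorm at most $e^{3T}R^2$. Iterating Lemma 12 and using $\sup_{j\ge k}\varepsilon_j\to0$, we see that the limit superior of $\Delta^\pm$ at the end of the interval is at most $2e^Tm/R$. Now let $R\to\infty$. ∎

## 5 Proof of the main result

**Proof of Theorem 3 (a).** By (2.3) and (2.7), only the entry $q_n$ remains to be treated. For $B_{1,1}$, we have $q_n\to v_2$ by (2.2) and (2.3). For $B_{0,0}$, use (2.8).

Let $B=B_{0,1}$. For $T>0$, let $k_T(n)$ be the largest $k$ with $T_{n,k}\ge T$. Then $k_T(n)\to\infty$ and $T_{n,k_T(n)}\le T+1$, so Proposition 14 applies.

**1°.** Call $\beta>0$ *good* if $\Delta_n^+(h_m,\beta)\to0$ for some $m\ge7$. We show that every $\beta>0$ is good. Large $\beta$ are good, by Lemma 9 (a) and because $q_n\le v_2\le h_7v_2+v_1$ on $\{x_1\ge\frac12\}$.

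Let $\beta$ be good, and put $\ell(x):=\frac{10}9\beta(1-x)$. On $\{x_1\le\frac1{10}\}$ we have $\beta\le\ell$. On $\{x_1\ge\frac1{10}\}$ we have
$$q_n\le v_2\le h_mv_2+(1-x_1)^m\le h_mv_2+\ell v_1$$
if $m$ is large. So $\Delta^+_n(h_m,\ell)\to0$ for some $m$.

Apply Proposition 14 (a) with $k=k_2(n)$. We have $U_{n,k}h_m\le h_m$, since $U_{n,k}h_m\in\mathcal G_m$. Also $\prod(1+2\gamma_j)\ge5$, so $\ell\circ\theta_{n,k}\le\frac{10}9\beta\cdot\frac35=\frac23\beta$. Hence $\frac23\beta$ is good, and the claim follows.

**2°.** Fix $\beta>0$, and choose $m$ with $\Delta_n^+(h_m,\beta)\to0$. By Lemma 9 (b), $\Delta^-_n(\mathrm{id})\to0$. With $k=k_T(n)$, Proposition 14 gives
$$(U_{n,k}\mathrm{id})\,v_2-o(1)\le q_n\le(U_{n,k}h_m)\,v_2+\beta v_1+o(1).$$
The function $p_n=U_{n,k}p_k$ also lies between $U_{n,k}\mathrm{id}$ and $U_{n,k}h_m$. So Proposition 11 yields
$$\limsup_{n\to\infty}\|q_n-p_nv_2\|\le2me^{-T/66}+\beta .$$
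Let $T\to\infty$, and then $\beta\to0$. ∎

**Proof of Theorem 3 (b).** For $\gamma^*<\infty$, apply part (a) to $w^{\rm id}\in\mathcal W_{\rm cat}$, and compare with the theorem of Fleischmann and Swart stated in Section 1.2.

Let $\gamma^*=\infty$. By (4.4) and Proposition 11, $U_\infty$ maps $\mathcal G_m$ into itself, and
$$\|U_\infty^jp-U_\infty^j\mathrm{id}\|\le2me^{-j/66}\qquad(p\in\mathcal G_m,\ j\ge0).\tag{5.1}$$
By (4.4) and compactness, every cluster point of $(p_n)$ lies in $U^j_\infty\mathcal G_7$ for all $j$. So $p_n$ converges to a limit $p^*_\infty$. By (4.4), this limit is a fixed point of $U_\infty$, and $U_\gamma p^*_\infty\to p^*_\infty$. By (5.1), it is the only fixed point in $\bigcup_m\mathcal G_m$.

Each function $p^{(\lambda)}(x):=(2+\lambda)x/(2+\lambda x)$ with $\lambda>0$ belongs to $\bigcup_m\mathcal G_m$, with $N$ geometric. Fixed points of $U_\infty$ therefore correspond exactly to solutions of $\lambda(p^{(\lambda)})=\lambda$. By (4.2), this is the stated characterization. ∎

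**Proof of Theorem 3 (c).** Let $\gamma^j\in(0,\infty)$ converge to $\gamma^*\in[0,\infty]$. Every positive sequence $(\gamma_n)$ arises from some migration constants. Let $\gamma_n=\gamma^j$ on the $j$-th of a sequence of consecutive blocks. By part (b), we can make the blocks so long that $s_n\to\infty$ and $\|p_n-p^*_{\gamma^j}\|\le1/j$ at the end of block $j$. Part (b) then gives $p^*_{\gamma^j}\to p^*_{\gamma^*}$. This proves continuity.

For $p=p^*_\infty$ and $\alpha:=\lambda/2$, we compute
$$\tfrac12vp''+p(1-p)=\frac{(1+\alpha)\,v(x)\,(1-\alpha+\alpha x)}{(1+\alpha x)^3}\not\equiv0 .$$
So $p^*_\infty\ne p^*_0$, by (1.2).

If an admissible $w$ with effective boundary $B_{0,1}$ generated a fixed shape, then $w^{p^*_0}$ and $w^{p^*_\infty}$ would both be multiples of $w$. Their upper left entries agree, so they would be equal, which is a contradiction. ∎

**Proof of Corollary 4.** It suffices to prove convergence along sequences $x^n\to x$. For $f$ with Lipschitz constant one,
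$$|K_nf-K_{n,k}f|\le(K_{n,k}\operatorname{tr}C_k)^{1/2}\le(s_k/s_n)^{1/2}.\tag{5.2}$$
The long-time limits in cases 1 and 2 exist by martingale convergence.

*Case 1.* Every cluster point of $\nu^n_{x^n}$ annihilates the range of $A_x^{1/\gamma^*,w^*}$. By Echeverría's theorem [EK86, Theorem 4.9.17] it is invariant, so it equals $\nu_x^{1/\gamma^*,w^*}$. Hence $K_{n,n-j}$ converges uniformly to the $j$-step kernel of the chain. Let $j\to\infty$ and use (5.2).

*Case 2.* The law $\nu^n_x$ has mean $x$ and covariance matrix $\gamma_n(w^*(x)+o(1))$. Inserting $(y_i-x_i)^4$ into (2.1) shows that its fourth central moments are $O(\gamma_n^2)$. So $\gamma_n^{-1}(\nu^nf-f)\to\frac12w^*:\nabla^2f$ uniformly, for polynomial $f$.

The martingale problem for this operator is well-posed [Swa07, Corollary 2.28]. By the standard diffusion approximation [EK86, Section 4.8], $K_{n,k_T(n)}(x^n,\cdot)$ converges to the law of its solution at time $T$. Let $T\to\infty$ and use (5.2).

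*Case 3.* By (5.2), we may replace $K_n$ by $\nu^{n-1}$. For $B_{1,1}$ and $B_{0,0}$, a law on $B$ with mean $x$ and covariance matrix $w^*(x)$ is unique. All cluster points of $\nu^n_{x^n}$ and of $\nu_x^{1/\gamma,w^*}$ are such laws.

For $B_{0,1}$, all these cluster points $\nu$ are as in the proof of Lemma 13, with $p=p^*_\infty$ and $\mu_2=(pv_2/v_1)\mu_1$ on the open strip. That proof determines $\nu$ on the right side, as well as its moments of order zero and one on the left side.

For $k\ge2$, let $G_k$ be a polynomial of degree $k$ with $vG_k''=-k(k-1)G_k$. It vanishes at $0$ and $1$. Inserting $f=\phi_k(y_1)G_k(y_2)$ into (4.3) gives
$$\nu\big(|\phi_k'(0)|\,x_1G_k(y_2)+(y_2-x_2)G_k'(y_2);\ y_1=0\big)=0 .$$
The integrand has degree exactly $k$. So all moments are determined, and the cluster points coincide. ∎

## 6 Existence of orbits and counterexamples

### 6.1 Existence of orbits

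We use Krylov's estimate [Kry80, Chapter 2]. If $\mathbf y$ is an Itô process in $\mathbb R^d$ with bounded drift and bounded diffusion matrix $a_t$, then
$$E\int_0^1(\det a_t)^{1/(d+1)}|f(\mathbf y_t)|\,dt\le N\|f\|_{L^{d+1}},$$
where $N$ depends only on $d$ and the bounds.

**Proof of Proposition 5.** The *faces* of $Q$ are its interior, its open sides, and its corners. Call a diffusion matrix $w$ *regular* if $w_{ii}\le Kv_i$ for some $K$, and if on each face, $w$ is either zero or locally uniformly positive definite in the directions of that face. The given matrix is regular. It suffices to find, for regular $w$ and $c>0$, a Borel kernel $\nu$ such that $\nu_x(A_x^{c,w}f)=0$ for all $x$ and $f$, and $\nu w$ is regular.

On faces where $w=0$, take $\nu_x=\delta_x$. We treat the interior, where $d=2$. The remaining sides are treated in the same way, with $d=1$.

Write $w_{ij}=\sqrt{v_iv_j}\,m_{ij}$ and mollify the bounded matrix $m$. This gives continuous matrices $w^k$ that converge to $w$ in $L^{d+1}$ and are regular in the interior, uniformly in $k$. Each $A_x^{c,w^k}$ satisfies the positive maximum principle on $Q$. So its martingale problem has a solution and, by time averaging, a stationary one. The set of pairs $(x,\nu)$ that solve the stationarity equation is closed. Hence we can choose invariant laws $\nu_{k,x}$ that are Borel in $x$.

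Put $\Lambda(\theta):=\nu_{k,x}(e^{-\theta y_i})$. The stationarity equation gives $x_i\Lambda\le-(1+K\theta/c)\Lambda'$, so
$$\Lambda(\theta)\le(1+K\theta/c)^{-cx_i/K}.$$
The analogous bound holds for $1-y_i$. Hence the $\nu_{k,x}$ are tight in the open face, locally uniformly in $x$. By Krylov's estimate, they have densities that are bounded in $L^{(d+1)/d}$ on compact subsets of the face.

Choose a cluster point $\nu_x$ of $(\nu_{k,x})_k$ in a Borel way. For example, embed the probability measures on $Q$ in $[0,1]^{\mathbb N}$ and take the lexicographically smallest one. The two bounds allow us to pass to the limit in the stationarity equation, so $\nu_x(A^{c,w}_xf)=0$. Tightness makes $\nu w$ locally uniformly positive definite, and $\nu_x(w_{ii})=c\operatorname{Var}(y_i)\le c\,v(x_i)$. ∎

### 6.2 A renormalization class

Let $\mathcal W_\triangle$ consist of the matrices $w_{ij}=\langle\sigma_i,\sigma_j\rangle$, where $\sigma_1,\sigma_2$ are continuous maps from $Q$ to some separable Hilbert space $\mathcal H$ such that, for some $K$:

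- $\sigma_1(x)$ depends only on $x_1$;
- $\sigma_i(x)=0$ when $x_i\in\{0,1\}$;
- $|\sigma_i(x)-\sigma_i(x')|^2\le K|x_i-x_i'|$ when $x$ and $x'$ differ only in the $i$-th coordinate.

This class contains $\operatorname{diag}(g,pv_2)$ whenever $g\ge0$ is Lipschitz with $g(0)=g(1)=0$ and $p\ge0$ is continuous.

**Lemma 15 (Triangular matrices).** *$\mathcal W_\triangle$ is a renormalization class.*

**Proof.** We use the coupling of Yamada and Watanabe [YW71], as is done in [DG93] and [FS06]. The martingale problem for $A_x^{c,w}$ has solutions, by the positive maximum principle. By martingale representation [DZ92, Section 8.2], each solution solves
$$d\mathbf y_i=c(x_i-\mathbf y_i)\,dt+\sqrt2\,\langle\sigma_i(\mathbf y),dW\rangle\qquad(i=1,2)$$
for a cylindrical Brownian motion $W$.

Choose even convex $C^2$ functions $\varphi_k$ with $\varphi_k(0)=0$, $|z|-1/k\le\varphi_k(z)\le|z|$, and $|z|\varphi_k''(z)\le2/k$. Let $\mathbf y,\mathbf y'$ be solutions with the same $W$ and attraction points $x,x'$. Let $\omega$ be a modulus of continuity of $\sigma_2$. By Itô's formula, $\Phi_i(t):=E\varphi_k(\mathbf y_i(t)-\mathbf y_i'(t))$ satisfies
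$$\Phi_i'\le c|x_i-x_i'|-c\Phi_i+\frac{4K}k+1_{\{i=2\}}\,2\|\varphi_k''\|\,E\big[\omega(|\mathbf y_1-\mathbf y_1'|)^2\big].$$
We apply this first to $i=1$ and then to $i=2$, always letting $k\to\infty$ last. This has three consequences.

1. Pathwise uniqueness holds. So the martingale problem is well-posed and strong solutions exist.
2. For two-sided $W$, the solution started at time $-T$ converges at time $0$ in $L^1$ as $T\to\infty$. Its limit $Y^x$ does not depend on the starting point. So the law of $Y^x$ is the unique invariant law.
3. The map $x\mapsto Y^x$ is continuous in $L^1$, and $E|Y_i^x-Y_i^{x'}|\le|x_i-x'_i|$ when $x,x'$ differ only in the $i$-th coordinate.

Moreover, $Y_1^x$ depends only on $x_1$, and $Y^x_i=x_i$ if $x_i\in\{0,1\}$. Hence the maps $\tilde\sigma_i(x):=\sigma_i(Y^x)\in L^2(\Omega;\mathcal H)$ are continuous and have the three defining properties. Since $F_cw_{ij}=\langle\tilde\sigma_i,\tilde\sigma_j\rangle$, we have $F_cw\in\mathcal W_\triangle$. ∎

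### 6.3 The counterexamples

**Proof of Theorem 6 (a).** Let $\mathcal S$ be the set of nonnegative $C^\infty$ functions on $[0,1]$ that vanish to infinite order at $0$ and $1$. It is complete in the $C^\infty$ topology. For $(g,p)\in\mathcal S^2$, put
$$w:=\operatorname{diag}(g,pv_2)\in\mathcal W_\triangle,\qquad\Theta_n(g,p):=s_nF^{(n)}w_{22}(\tfrac12,\tfrac12)\in[0,\tfrac14].$$
On a renormalization class, $F_c$ is continuous in the supremum norm [Swa07, Lemma 2.3]. So each $\Theta_n$ is continuous.

Fix $f\in\mathcal S$ that is positive on $(0,1)$. For $\varepsilon>0$, the pair $(g+\varepsilon(p+f),p)$ defines an admissible matrix with effective boundary $B_{0,0}$. By Theorem 3, $\Theta_n\to0$ on a dense subset of $\mathcal S^2$.

The pairs with $p>0$ on $(0,1)$ and $g=0$ outside some interval $(\delta,1-\delta)$, $0<\delta<\frac12$, are also dense. For such a pair, all $F^{(n)}w_{11}$ vanish outside this interval. By (2.4), the laws $K_n((\frac12,\frac12),\cdot)$ therefore live on $[\delta,1-\delta]\times[0,1]$, where $p$ is bounded below. Since $s_nK_n(pv_2)\le\frac14$, we get $K_nv_2(\frac12,\frac12)\to0$. By (2.2), $\Theta_n\to\frac14$.

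By Baire's theorem, the pairs with $\liminf\Theta_n=0$ and $\limsup\Theta_n=\frac14$ form a dense $G_\delta$. So do the pairs with $g,p>0$ on $(0,1)$. Any pair in the intersection has the required properties. ∎

**Proof of Theorem 6 (b).** Take $\mathcal H=L^2[0,1]$ and $\sigma_i(x):=1_{[0,x_i]}-x_i$. Then $\langle\sigma_i,\sigma_j\rangle=x_i\wedge x_j-x_ix_j$, so $w\in\mathcal W_\triangle$. The associated diffusion is the two-point motion of a Fleming–Viot flow; see [DL12].

By symmetry, we may assume that $x_1\le x_2$. The two coordinates solve the same one-dimensional equation, with the same noise and ordered attraction points. The estimate in the proof of Lemma 15, applied to $(\mathbf y_1-\mathbf y_2)_+$, shows that $\nu_x^{c,w}$ lives on $\{y_1\le y_2\}$.

On this triangle, $w_{ij}(y)+y_iy_j$ is affine. Since $\nu_x^{c,w}$ has mean $x$ and covariance matrix $c^{-1}F_cw(x)$, we obtain $F_cw(x)+c^{-1}F_cw(x)=w(x)$. ∎
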